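\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\hSLE}{hSLE}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LR}{\mathcal{R}}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\LS}{\mathcal{S}}

\begin{document}

\title{Reversibility of Hypergeometric SLE in the Full Parameter Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $\hSLE_\kappa(\nu)$ is a continuous and reversible curve for all $\kappa\in(0,8]$ and all $\nu>-4$ with $\nu\ge\frac{\kappa}{2}-6$. These are exactly the values $\nu>-4$ for which the hypergeometric function defining the process is positive, and reversibility is known to fail for $\kappa>8$. The new cases are $\kappa\in(4,8)$ with $\frac\kappa2-6\le\nu<-2$, and $\kappa=8$ with $-2<\nu<0$. The latter confirms a prediction of Han, Liu and Wu. For $\kappa\in(4,8]$ we also show that, given an arc of its outer boundary, $\hSLE_\kappa(\nu)$ is the critical process $\hSLE_\kappa(\frac\kappa2-6)$.
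\end{abstract}

\tableofcontents

\section{Introduction}
The curves $\SLE_\kappa$ of Schramm~\cite{Sch} describe scaling limits of interfaces in critical planar lattice models. Such interfaces have no preferred direction, but the Loewner equation does, and this makes reversibility a delicate property. It was proved for $\kappa=8$ in~\cite{LSW}, for $\kappa\le4$ in~\cite{Zhan08} and for $\kappa\in(4,8)$ in~\cite{IG3}.

Hypergeometric SLE is the variant adapted to a quad $(\Omega;a,x,y,b)$: it runs from $a$ to $b$ and has two force points $x,y$ on the same side. It first appeared in the work of Zhan~\cite{Zhan10}, under the name intermediate SLE, and was developed by Qian~\cite{Qian} and Wu~\cite{Wu}. We follow the conventions of~\cite{Wu,HLW,Liu}, where the process is denoted by $\hSLE_\kappa(\nu)$. Unless stated otherwise, the quad is $(\HH;0,x,y,\infty)$ with $0<x<y$.

Our first result is a decomposition. For a curve $\eta$ starting from $0$, set
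\[\sigma:=\max(\eta\cap[0,x]),\qquad u:=\min(\eta\cap[y,\infty)).\]
Let $U$ be the union of the components of $\HH\setminus\eta$ whose boundary contains a subinterval of $(\sigma,u)$. We call the closure $\gamma$ of $\partial U\cap\HH$ the \emph{arch} of $\eta$. It is the part of the right boundary of $\eta$ between $\sigma$ and $u$, and it depends only on the range of $\eta$. Let $D_\gamma$ be the unbounded component of $\HH\setminus\gamma$.

\begin{theorem}\label{thm::decom}
Fix $\kappa\in(4,8]$ and $\nu>\frac\kappa2-6$, and let $\eta$ be the $\hSLE_\kappa(\nu)$ in $(\HH;0,x,y,\infty)$. Almost surely, $\eta$ is a continuous curve from $0$ to $\infty$, we have $0<\sigma<x<y<u<\infty$, and $\gamma$ is a simple curve from $\sigma$ to $u$. The point $u$ has density
\begin{equation}\label{eqn::density}
p(u)\propto u^{-\frac4\kappa}(u-x)^{-\frac{2\nu+4}{\kappa}}(u-y)^{\frac{2\nu+12-2\kappa}{\kappa}},\qquad u>y.
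\end{equation}
Given $\gamma$, the curve $\eta$ is an $\hSLE_\kappa(\frac\kappa2-6)$ in $(D_\gamma;0,\sigma,u,\infty)$. For $\kappa=8$, this conditional law is $\SLE_8$ in $D_\gamma$ from $0$ to $\infty$.
\end{theorem}

For $\kappa<8$, formula~\eqref{eqn::density} is due to Liu~\cite[Theorem 1.1]{Liu}. For $\kappa=8$ and $\nu=0$, the theorem was obtained by Han, Liu and Wu~\cite{HLW} from the uniform spanning tree.

We turn to time-reversal. For $\kappa\in(0,8)$, Wu~\cite[Theorem 1.1]{Wu} proved continuity when $\nu>(-4)\vee(\frac\kappa2-6)$, and reversibility when $\nu\ge\frac\kappa2-4$, in which case the curve avoids $(x,y)$. Liu~\cite[Theorem 1.2]{Liu} extended reversibility to $\nu>-2$ for $\kappa\in(4,8)$. His proof uses an auxiliary $\SLE_\kappa(\nu)$ curve, which requires $\nu>-2$. For $\kappa=8$, Han, Liu and Wu~\cite[Theorem 1.1]{HLW} proved continuity and reversibility when $\nu\ge0$, and predicted both for all $\nu>-2$. We treat the whole range. Let $\psi(z):=1/\overline z$, and write $\LR\eta$ for the time-reversal of $\psi\circ\eta$.

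\begin{theorem}\label{thm::rev}
Fix $\kappa\in(0,8]$ and $\nu>-4$ with $\nu\ge\frac\kappa2-6$. The $\hSLE_\kappa(\nu)$ in $(\HH;0,x,y,\infty)$ is almost surely a continuous curve $\eta$ from $0$ to $\infty$, and $\LR\eta$ is an $\hSLE_\kappa(\nu)$ in $(\HH;0,1/y,1/x,\infty)$.
\end{theorem}

The new cases are $\kappa\in(4,8)$ with $\frac\kappa2-6\le\nu<-2$, and $\kappa=8$ with $-2<\nu<0$. The case $\kappa\le4$ belongs to the setting of Zhan's work~\cite{Zhan22} on intermediate SLE, and we claim no novelty there. Our proof covers it, and we need $\kappa=2$ in order to treat $\kappa=8$.

The range cannot be enlarged. For $\kappa>8$, reversibility fails~\cite[Section 3.2]{HLW}. For $\nu\le-4$, the weight $\nu+2$ at $x$ is at or below the continuation threshold. For $-4<\nu<\frac\kappa2-6$, the hypergeometric function has a zero in $(0,1)$, so the defining equation does not make sense for all $x,y$; see Section~\ref{sec::hyper}. In this last regime, even the degenerate process $\SLE_\kappa(\nu+2)$, which corresponds to $x=0^+$ and $y=\infty$, is not reversible~\cite[Theorem 1.3]{IG3}. Wu~\cite{Wu} attaches a process to small $\nu$ by means of a different solution of the hypergeometric equation. We prove nothing about that process below the threshold.

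Applying~\eqref{eqn::density} to $\LR\eta$ and substituting $u=1/s$ gives the law of the other endpoint of the arch.

\begin{corollary}
In the setting of Theorem~\ref{thm::decom}, the density of $\sigma$ at $s\in(0,x)$ is proportional to
\[s^{-\frac4\kappa}(x-s)^{\frac{2\nu+12-2\kappa}{\kappa}}(y-s)^{-\frac{2\nu+4}{\kappa}}.\]
\end{corollary}

The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec::pre} contains the definitions and the results that we quote.
\item In Section~\ref{sec::decom} we prove Theorem~\ref{thm::decom}, by combining Liu's mixture over the hitting point with SLE duality.
\item In Section~\ref{sec::rev} we prove Theorem~\ref{thm::rev} in three steps. For $\kappa<8$ and $\nu>\frac\kappa2-6$, we compute the density of $\hSLE_\kappa(\nu)$ with respect to $\SLE_\kappa(\nu+2,-\nu-2)$, and then apply Yu's time-reversal theorem~\cite{Yu}. This fails for $\kappa=8$, where the two laws are singular. There we show that the arch is a weighted mixture of $\hSLE_2(\frac\nu2-3)$ curves, to which the first step applies. Finally, we extract the critical case $\nu=\frac\kappa2-6$ from ordinary $\SLE_\kappa$.
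\end{itemize}
The plan of reversing an outer boundary first, and the curve inside it afterwards, is that of Miller and Sheffield~\cite{IG3}. The comparison of hypergeometric SLE with $\SLE_\kappa(\rho,-\rho)$ through a martingale goes back to Zhan~\cite{Zhan21,Zhan22}.

\section{Preliminaries}\label{sec::pre}

\subsection{Curve space}
We consider oriented curves in $\overline\HH\cup\{\infty\}$ modulo reparameterization, with the uniform distance induced by the spherical metric. The map $\LR$ is a continuous involution of this space. We write $\LR_*\mu$ for the image of a measure $\mu$, and we set
\[\hat x:=1/y,\qquad \hat y:=1/x.\]

\subsection{Loewner chain and $\SLE_\kappa(\underline\rho)$}
For a Loewner chain with driving function $W$, we denote the hulls by $K_t$, the conformal maps by $g_t$ and the filtration by $\LF_t$. The $\SLE_\kappa(\underline\rho)$ with force points $x_i\in\R$ and weights $\rho_i$ is given by
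\[dW_t=\sqrt\kappa\,dB_t+\sum_i\frac{\rho_i\,dt}{W_t-V^{x_i}_t},\qquad dV^{w}_t=\frac{2\,dt}{V^{w}_t-W_t},\quad V^w_0=w.\]
For $w>W_0$, the point $V_t^w$ is the image under $g_t$ of $w\vee\max(K_t\cap\R)$, and similarly on the left. A semicolon separates left and right weights. The \emph{cumulative weight} of a boundary arc is the sum of the weights between the starting point and that arc, on the same side. We use the following facts.
\begin{itemize}
\item[(P1)] The process is unique in law and is generated by a continuous curve up to the continuation threshold, when it hits an arc of cumulative weight at most $-2$. If this does not happen, the curve tends to its target~\cite[Theorems 1.3 and 2.2]{IG1}.
\item[(P2)] Almost surely, the curve avoids every open arc of cumulative weight at least $\frac\kappa2-2$. It also avoids any given boundary point, other than its endpoints, if the cumulative weight just beyond that point exceeds $\frac\kappa2-4$. See~\cite[Lemma 15]{Dub}, \cite[Remark 5.3]{IG1} and the boundary one-point estimate of~\cite{MW}.
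\item[(P3)] Give the target the weight that makes the total equal to $\kappa-6$. Then the target can be moved to another boundary point without changing the law of the curve, up to the time when the two targets are disconnected~\cite[Theorem 3]{SW}.
\item[(P4)] Set
\[\Pi_t(\underline\rho):=\prod_i g_t'(x_i)^{\frac{\rho_i(\rho_i+4-\kappa)}{4\kappa}}|V_t^{x_i}-W_t|^{\frac{\rho_i}{\kappa}}\prod_{i<j}|V_t^{x_i}-V_t^{x_j}|^{\frac{\rho_i\rho_j}{2\kappa}}.\]
Suppose that $\underline\rho$ and $\underline\rho'$ differ only on a set $I$ of force points, and cancel common factors in $N_t:=\Pi_t(\underline\rho')/\Pi_t(\underline\rho)$. Then $N$ is a local martingale for $\SLE_\kappa(\underline\rho)$ until a point of $I$ is swallowed. If $T$ is a bounded stopping time before which $|V^w-W|$ is bounded below for $w\in I$, then $N_T/N_0$ is the density of $\SLE_\kappa(\underline\rho')$ with respect to $\SLE_\kappa(\underline\rho)$ on $\LF_T$~\cite[Theorem 6]{SW}. Points outside $I$ may be swallowed before $T$, since the It\^o computation uses only the integrated form of the equations.
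\item[(P5)] Suppose that all cumulative weights exceed $-2$, and that an arc $A$ has cumulative weight in $(\frac\kappa2-4,\frac\kappa2-2)$. Take any neighborhood of a simple curve in $\HH$ from the starting point to $A$. With positive probability, the process hits $A$ before leaving this neighborhood~\cite[Lemma 2.5]{MW}.
\end{itemize}

\subsection{Hypergeometric SLE}\label{sec::hyper}
Fix $\kappa\in(0,8]$ and $\nu>-4$. Throughout the paper,
\[\rho:=\nu+2,\qquad\alpha:=\frac{\rho(4-\kappa)}{2\kappa}.\]
By Euler's transformation,
\begin{equation}\label{eqn::F}
F(z):={}_2F_1\Big(\frac{2\rho}{\kappa},1-\frac4\kappa;\frac{2\rho+4}{\kappa};z\Big)=(1-z)^{\frac8\kappa-1}\,{}_2F_1\Big(\frac4\kappa,\frac{2\rho+8-\kappa}{\kappa};\frac{2\rho+4}{\kappa};z\Big).
\end{equation}
If $\rho\ge\frac\kappa2-4$, the last series has nonnegative coefficients, so $F>0$ on $[0,1)$. If $-2<\rho<\frac\kappa2-4$, all its nonconstant coefficients are negative and it diverges at $1$, so $F$ has a zero. From now on, $\rho\ge\frac\kappa2-4$. When $\kappa<8$ and $\rho>\frac\kappa2-4$, Gauss's formula gives $F(1)\in(0,\infty)$. The hypergeometric equation reads
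\begin{equation}\label{eqn::ODE}
\frac\kappa2z(1-z)F''+\big(\rho+2-(\rho+\kappa-2)z\big)F'+2\alpha F=0.
\end{equation}

Let $\tau\in(0,\infty]$ be the swallowing time of $y$. For $t<\tau$, put
\[L_t:=V^y_t-W_t,\qquad Z_t:=\frac{V^x_t-W_t}{L_t}\in[0,1),\qquad J_t:=\frac{g_t'(y)}{V_t^y-V_t^x}.\]
Up to time $\tau$, the $\hSLE_\kappa(\nu)$ in $(\HH;0,x,y,\infty)$ is driven by
\begin{equation}\label{eqn::SDE}
dW_t=\sqrt\kappa\,dB_t+\frac{\rho\,dt}{W_t-V_t^x}-\frac{\rho\,dt}{W_t-V_t^y}-\kappa\frac{F'(Z_t)}{F(Z_t)}\frac{1-Z_t}{L_t}\,dt,\qquad W_0=0.
\end{equation}
After $\tau$, it continues as $\SLE_\kappa$ towards $\infty$. We denote its law by $\QQ_{x,y}$. For $\nu=-2$, it is $\SLE_\kappa$.

In other quads the process is defined by conformal invariance. In $(\HH;s,x,y,v)$ with $s<x<y<v$, until $y$ is swallowed, the drift of $W$ is
\begin{equation}\label{eqn::quad}
\kappa\,\partial_w\log\Big((v-w)^{\frac{\kappa-6}{\kappa}}z^{\frac\rho\kappa}F(z)\Big),\qquad z=z(w,x,y,v):=\frac{(x-w)(v-y)}{(y-w)(v-x)},
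\end{equation}
evaluated at $(W_t,V_t^x,V_t^y,V_t^v)$; see~\cite[Section 3]{HLW}.

Let $\PP_{x,y}$ be the law of $\SLE_\kappa(\rho,-\rho)$ with force points $x,y$. After $\tau$ its two weights cancel, so it also continues as $\SLE_\kappa$. The stopping times
\[\tau_n:=n\wedge\inf\{t:L_t\le1/n\text{ or }Z_t\ge1-1/n\}\]
increase to $\tau$.

\begin{lemma}\label{lem::mart}
The process $J$ is increasing. With $M_t:=J_t^\alpha F(Z_t)$, the density of $\QQ_{x,y}$ with respect to $\PP_{x,y}$ on $\LF_{\tau_n}$ is $M_{\tau_n}/M_0$.
\end{lemma}
\begin{proof}
Put $d\Lambda_t:=\frac{1-Z_t}{Z_tL_t^2}dt$. This is locally finite on $[0,\tau)$, because $V^x$ solves its integral equation. Under $\PP_{x,y}$, It\^o's formula gives
\[d\log J_t=2\,d\Lambda_t,\qquad dZ_t=\big(\rho+2-(\rho+\kappa-2)Z_t\big)d\Lambda_t-\sqrt\kappa\,\frac{1-Z_t}{L_t}dB_t,\]
and $d\langle Z\rangle_t=\kappa Z_t(1-Z_t)d\Lambda_t$. Since $F$ is smooth on $[0,1)$, equation~\eqref{eqn::ODE} yields
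\[\frac{dM_t}{M_t}=-\sqrt\kappa\,\frac{F'(Z_t)}{F(Z_t)}\frac{1-Z_t}{L_t}dB_t.\]
The integrand is bounded up to $\tau_n$. Girsanov's theorem then gives the claim, together with existence and uniqueness in law for~\eqref{eqn::SDE} on $[0,\tau)$.
\end{proof}

We call the process \emph{critical} when $\kappa\in(4,8]$ and $\nu=\frac\kappa2-6$. Then $F(z)=(1-z)^{8/\kappa-1}$, so~\eqref{eqn::SDE} is the equation of $\SLE_\kappa(\frac\kappa2-4,\frac\kappa2-4)$. By (P1)--(P3), up to time $\tau$ this is an $\SLE_\kappa(2;\frac\kappa2-4)$ from $0$ to $y$ with force points $(\infty;x)$, which avoids $(y,\infty]$. Thus the critical process is this curve followed by an $\SLE_\kappa$ from $y$ to $\infty$ in the remaining domain. In particular, it is a continuous curve from $0$ to $\infty$.

\subsection{Flow lines and time-reversal of $\SLE_\kappa(\underline\rho)$}
We quote two results. The first is SLE duality, in the form of~\cite[Theorem 1.4, Proposition 7.30 and Section 7.4.3]{IG1}.

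\begin{proposition}[Miller--Sheffield]\label{prop::IG}
Fix $\kappa\in(4,8]$ and put $k:=16/\kappa$. Let $\zeta$ be an $\SLE_\kappa(\underline\rho)$ from $a$ to $b$ whose cumulative weights are all at least $\frac\kappa2-4$, realized as the counterflow line of a Gaussian free field.
\begin{itemize}
\item[(a)] The left and right boundaries of $\zeta$ are flow lines of the field, and are $\SLE_k(\underline{\tilde\rho})$ curves from $b$ to $a$. An arc of cumulative weight $\theta$ for $\zeta$ has cumulative weight $k-4+\frac k4\theta$ for the boundary on the same side, and $\frac k2-2+\frac k4\theta$ for the boundary on the opposite side. If $\theta=\frac\kappa2-4$, the first number is $-2$, and the flow line is continued along the arc once it hits it.
\item[(b)] Given both boundaries, $\zeta$ is an independent $\SLE_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ in each component between them.
\end{itemize}
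\end{proposition}

For the second result, let $\eta$ be a curve from $0$ to $\infty$, and let $w>0$ be a point not on $\eta$. Let $(\sigma_w,\xi_w)$ be the component of $(0,\infty)\setminus\eta$ containing $w$, and let $D_w$ be the adjacent component of $\HH\setminus\eta$. Let $\phi_w:D_w\to\HH$ be the conformal map sending $(\sigma_w,w,\xi_w)$ to $(0,1,\infty)$.

\begin{theorem}[{Yu~\cite[Theorem 1.1]{Yu}}]\label{thm::Yu}
For $\kappa\in(0,8)$ and $\rho>(-2)\vee(\frac\kappa2-4)$, there is a constant $C\in(0,\infty)$, depending on $\kappa,\rho,x,y$, such that
\[\frac{d\LR_*\PP_{x,y}}{d\PP_{\hat x,\hat y}}=C\left(\frac{\phi_{\hat y}'(\hat y)}{\phi_{\hat x}'(\hat x)}\right)^{\alpha}.\]
\end{theorem}

Yu's theorem allows any number of force points, and a force point of weight $\hat\rho$ for the reversed curve contributes the exponent $\hat\rho(\kappa-4)/(2\kappa)$. We have specialized it to the weights $(\rho,-\rho)$ and written it for the map $\psi$.

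\section{Proof of Theorem~\ref{thm::decom}}\label{sec::decom}
In this section, $\kappa\in(4,8]$, $\rho>\frac\kappa2-4$ and $k=16/\kappa$. For $u>y$, let $\zeta^u$ be the $\SLE_\kappa(2;\rho,\kappa-4-\rho)$ from $0$ to $u$ with force points $(\infty;x,y)$. By (P1) and (P2), it is a continuous curve which avoids $x$, $[y,u)$ and $(u,\infty]$. So it swallows $y$ exactly when it ends at $u$, and this happens at a finite half-plane capacity. By (P3), it is an $\SLE_\kappa(\rho,\kappa-4-\rho,-4)$ from $0$ to $\infty$ with force points $(x,y,u)$, stopped at $\tau$.

For $\kappa<8$, the next lemma is~\cite[Theorem 1.1]{Liu}. We give a proof that includes $\kappa=8$.

\begin{lemma}\label{lem::mix}
If $u$ is sampled with density~\eqref{eqn::density}, then $\zeta^u$ has the law of $\hSLE_\kappa(\nu)$ up to time $\tau$.
\end{lemma}
\begin{proof}
By (P4), the law of $\zeta^u$ has density $N_{\tau_n}(u)/N_0(u)$ with respect to $\PP_{x,y}$ on $\LF_{\tau_n}$, where
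\[N_t(u):=J_t^\alpha L_t^{1-\frac4\kappa}g_t'(u)(V_t^u-W_t)^{-\frac4\kappa}(V_t^u-V_t^x)^{-\frac{2\rho}\kappa}(V_t^u-V_t^y)^{\frac{2\rho+8}{\kappa}-2}.\]
Note that $p$ is proportional to $N_0$. Substituting $V_t^u=W_t+L_t/q$ and using Euler's integral for $F$, we obtain
\[\int_y^\infty N_t(u)\,du=J_t^\alpha\int_0^1q^{-\frac4\kappa}(1-q)^{\frac{2\rho+8}\kappa-2}(1-Z_tq)^{-\frac{2\rho}\kappa}dq=B\Big(1-\frac4\kappa,\frac{2\rho+8}{\kappa}-1\Big)M_t.\]
Both arguments of the Beta function are positive. Hence the mixture has density $M_{\tau_n}/M_0$ on $\LF_{\tau_n}$ for every $n$, and Lemma~\ref{lem::mart} completes the proof.
\end{proof}

The curve $\zeta^u$ hits $(0,x)$, because near its starting point it is absolutely continuous with respect to $\SLE_\kappa$ and $\kappa>4$. Since it avoids $x$, we have $0<\sigma<x$. We orient its arch from $\sigma$ to $u$.

\begin{lemma}\label{lem::arch}
Let $\gamma$ be the arch of $\zeta^u$. Put $s:=1/u$ and $r:=k-4+\frac k4\rho>-2$.
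\begin{itemize}
\item[(i)] The curve $\LR\gamma$ is an $\SLE_k(k-2,-\frac k2;r,k-4-r)$ from $s$ to $\infty$ with force points $(s^-,0;\hat x,\hat y)$, stopped when it first hits $[\hat y,\infty)$. It is simple, it avoids $(-\infty,s)$, and it ends at $1/\sigma\in(\hat y,\infty)$.
\item[(ii)] Given $\gamma$, the curve $\zeta^u$ is an $\SLE_\kappa(2;\frac\kappa2-4)$ in $D_\gamma$ from $0$ to $u$ with force points $(\infty;\sigma)$.
\end{itemize}
\end{lemma}
\begin{proof}
The curve $\gamma$, traced backwards, is the right boundary of $\zeta^u$ run from $u$ until it first hits $[0,x]$. Proposition~\ref{prop::IG}(a) gives the following cumulative weights.
\[\begin{array}{c|ccccc}
\text{arc}&(-\infty,0)&(u,\infty)&(y,u)&(x,y)&(0,x)\\\hline
\text{for }\zeta^u&0&2&\kappa-4&\rho&0\\
\text{for its right boundary}&\frac k2-2&k-2&0&r&k-4
\end{array}\]
Applying $\psi$ and (P2) gives (i).

For (ii), condition on $\gamma$. This is a flow line run up to a stopping time, so the restriction of the field to $D_\gamma$ is again a Gaussian free field. Let $\zeta^\circ$ be its counterflow line from $0$ to $u$. The boundary data along $\gamma$ correspond to the cumulative weight $\frac\kappa2-4$ for $\zeta^\circ$, which is the value for which the right boundary follows the arc. Elsewhere the boundary data are unchanged. Thus $\zeta^\circ$ has the law stated in (ii).

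Given $\gamma$, the left boundary of $\zeta^u$ and the remainder of its right boundary are flow lines of the restricted field~\cite[Sections 6 and 7]{IG1}. By Proposition~\ref{prop::IG}(a), the curves $\zeta^u$ and $\zeta^\circ$ therefore have the same left and right boundaries. By Proposition~\ref{prop::IG}(b), they have the same conditional law given these boundaries. Hence they have the same conditional law given $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::decom}]
By Lemma~\ref{lem::mix}, $\eta$ is obtained by sampling $u$ from $p$, running $\zeta^u$, and continuing with an $\SLE_\kappa$ in the unbounded component of $\HH\setminus\zeta^u$. This component has locally connected boundary, so $\eta$ is a continuous curve from $0$ to $\infty$. The continuation does not enter the bounded components of $\HH\setminus\zeta^u$. Hence $\eta$ and $\zeta^u$ have the same $\sigma$, $u$ and $\gamma$.

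By Lemma~\ref{lem::arch}(ii), given $\gamma$, the curve $\zeta^u$ is the first part of the critical process in $(D_\gamma;0,\sigma,u,\infty)$. Since $\gamma\subset\zeta^u$, the unbounded components of $\HH\setminus\zeta^u$ and of $D_\gamma\setminus\zeta^u$ coincide. So the continuation is the second part of the same critical process. For $\kappa=8$, the critical value of $\nu$ is $-2$, which gives $\SLE_8$.
\end{proof}

\section{Proof of Theorem~\ref{thm::rev}}\label{sec::rev}
We have to show that $\LR_*\QQ_{x,y}=\QQ_{\hat x,\hat y}$.

\subsection{The case $\kappa<8$ and $\nu>\frac\kappa2-6$}\label{sec::generic}
Here $\rho>(-2)\vee(\frac\kappa2-4)$. By (P1) and (P2), under $\PP_{x,y}$ the process is a continuous curve from $0$ to $\infty$ which avoids $x$ and $y$. Define
\[\Theta:=\begin{cases}1-\phi_y(x),&\text{if }\eta\cap[x,y]=\emptyset,\\1,&\text{otherwise.}\end{cases}\]

\begin{lemma}\label{lem::RN}
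The law $\QQ_{x,y}$ is absolutely continuous with respect to $\PP_{x,y}$, and
\[\frac{d\QQ_{x,y}}{d\PP_{x,y}}=\frac{F(1)}{F(x/y)}\left(\frac{(y-x)\,\phi_y'(y)}{\Theta}\right)^\alpha.\]
\end{lemma}
\begin{proof}
We work under $\PP_{x,y}$, and write $J_\tau:=\lim_{t\uparrow\tau}J_t$.

First, $\sup_{t<\tau}M_t$ is integrable. Indeed, $F$ is bounded above and away from zero on $[0,1]$, and $J$ is increasing. If $\alpha\le0$, then $M$ is bounded. If $\alpha>0$, then $\E[J_{\tau_n}^\alpha]\le M_0/\min F$ by Lemma~\ref{lem::mart}. Monotone convergence gives $\E[J_\tau^\alpha]<\infty$, and $M_t\le J_\tau^\alpha\max F$.

It follows that $M_{\tau_n}$ converges in $L^1$ to a limit $M_\tau$. The probability measure $(M_\tau/M_0)\PP_{x,y}$ agrees with $\QQ_{x,y}$ on every $\LF_{\tau_n}$. Both continue as $\SLE_\kappa$ after $\tau$, so they are equal. As $M_0=(y-x)^{-\alpha}F(x/y)$, it remains to show that
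\begin{equation}\label{eqn::limits}
\lim_{t\uparrow\tau}Z_t=1,\qquad J_\tau=\phi_y'(y)/\Theta.
\end{equation}

As $t\uparrow\tau$, the set $\eta[t,\tau)$ shrinks in the spherical metric to the point $\xi_y\in(y,\infty]$. Consider the boundary arcs of $\HH\setminus K_t$ which $g_t$ maps to $(V_t^x,V_t^y)$ and to $(-\infty,W_t)$. The first lies in $[x,y]$, and $\eta[t,\tau)$ separates it from the second. Every path joining them therefore crosses an annulus around $\xi_y$ whose modulus tends to infinity. So the extremal distance between $(Z_t,1)$ and $(-\infty,0)$ in $\HH$ tends to infinity, which means that $Z_t\to1$.

For the second limit, write $A^*$ for the complex conjugate of a set $A$, and let
\[\Omega_t:=\C\setminus\big(K_t\cup K_t^*\cup(-\infty,x]\big).\]
By reflection, $g_t$ maps $\Omega_t$ onto $\C\setminus(-\infty,V_t^x]$. Hence the conformal radius of $\Omega_t$ at $y$ is $4/J_t$. The domains $\Omega_t$ decrease, and their kernel with respect to $y$ as $t\uparrow\tau$ is
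\[\Omega=D_y\cup D_y^*\cup(x\vee\sigma_y,\xi_y).\]
Again by reflection, $\phi_y$ maps $\Omega$ onto $\C\setminus(-\infty,1-\Theta]$, so the conformal radius of $\Omega$ at $y$ is $4\Theta/\phi_y'(y)$. Carath\'eodory's kernel theorem now gives~\eqref{eqn::limits}.
\end{proof}

\begin{proposition}\label{prop::generic}
Theorem~\ref{thm::rev} holds for $\kappa\in(0,8)$ and $\nu>(-4)\vee(\frac\kappa2-6)$.
\end{proposition}
\begin{proof}
Continuity follows from Lemma~\ref{lem::RN}. Let $\hat\phi$ and $\hat\Theta$ be the objects associated with the curve $\LR\eta$ and the points $\hat x,\hat y$. We have $\hat\phi_{1/w}=\psi\circ\phi_w\circ\psi$, and so
\[\hat\phi_{\hat x}'(\hat x)=y^2\phi_y'(y).\]
If $\eta$ avoids $[x,y]$, then $D_x=D_y$ and $\phi_x=\phi_y/\phi_y(x)$. In this case $\hat\phi_{\hat y}(\hat x)=1/\phi_x(y)=\phi_y(x)$. Thus $\hat\Theta=\Theta$ in all cases. By Lemma~\ref{lem::RN} and Theorem~\ref{thm::Yu},
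\[\frac{d\LR_*\QQ_{x,y}}{d\PP_{\hat x,\hat y}}\ \propto\ \left(\frac{\hat\phi_{\hat x}'(\hat x)}{\hat\Theta}\right)^\alpha\left(\frac{\hat\phi_{\hat y}'(\hat y)}{\hat\phi_{\hat x}'(\hat x)}\right)^\alpha=\left(\frac{\hat\phi_{\hat y}'(\hat y)}{\hat\Theta}\right)^\alpha.\]
By Lemma~\ref{lem::RN} again, the right-hand side is proportional to $d\QQ_{\hat x,\hat y}/d\PP_{\hat x,\hat y}$. Two proportional probability measures are equal.
\end{proof}

\subsection{The case $\kappa=8$ and $\nu>-2$}
Now $k=2$ and $r=\frac\rho2-2>-2$. For the process $\hSLE_2(r-2)=\hSLE_2(\frac\nu2-3)$, the function~\eqref{eqn::F} is linear:
\[\tilde F(z):={}_2F_1(r,-1;r+2;z)=1-\frac{r}{r+2}z.\]
For $s<x<y<v$, let $\tilde\QQ_{s,v}$ be the law of $\hSLE_2(r-2)$ in $(\HH;s,x,y,v)$. By Lemma~\ref{lem::RN} and (P2), this curve meets $\R\cup\{\infty\}$ only in $[s,y)\cup\{v\}$. In particular, it swallows $y$ exactly when it ends at $v$.

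Let $\tilde\PP_s$ be the law of $\SLE_2(r,-2-r)$ from $s$ to $\infty$ with force points $x,y$, stopped at $\tau$. We first show that, given its endpoint, this curve is a hypergeometric SLE. Put
\[G(w,x,y,v):=(v-w)^{-1}(v-x)^{-\frac r2}(v-y)^{1+\frac r2}.\]
With $z=z(w,x,y,v)$ as in~\eqref{eqn::quad}, we have $1-z=\frac{(y-x)(v-w)}{(y-w)(v-x)}$, and differentiation gives
\begin{equation}\label{eqn::identity}
(x-w)^{\frac r2}(y-w)^{-1-\frac r2}\,\partial_vG=\frac{r+2}{2}\cdot\frac{z^{\frac r2}\tilde F(z)}{(v-w)^2}.
\end{equation}

\begin{lemma}\label{lem::two}
We have $\displaystyle\tilde\PP_s=\int_y^\infty\partial_vG(s,x,y,v)\,\tilde\QQ_{s,v}\,dv$.
\end{lemma}
\begin{proof}
Apply (P4) with an additional force point $v$ of weight $-2$. It shows that $G(W_t,V_t^x,V_t^y,V_t^v)$ is a local martingale under $\tilde\PP_s$. Equivalently, $\mathcal LG=0$, where
\[\mathcal L=\partial_w^2+\Big(\frac{r}{w-x}-\frac{2+r}{w-y}\Big)\partial_w+\frac{2\partial_x}{x-w}+\frac{2\partial_y}{y-w}+\frac{2\partial_v}{v-w}.\]
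Differentiating in $v$ gives $\big(\mathcal L-2(v-w)^{-2}\big)\partial_vG=0$. Hence
\[\tilde N_t(v):=g_t'(v)\,(\partial_vG)(W_t,V_t^x,V_t^y,V_t^v)\]
is a positive local martingale. Weighting by it adds the drift $2\partial_w\log\partial_vG$ to $W$, and this drift is bounded up to $\tau_n$.

The drift under $\tilde\PP_s$ is $2\partial_w\log\big((x-w)^{r/2}(y-w)^{-1-r/2}\big)$. By~\eqref{eqn::identity}, the total drift is therefore~\eqref{eqn::quad} for $\hSLE_2(r-2)$. So $\tilde\QQ_{s,v}$ has density $\tilde N_{\tau_n}(v)/\tilde N_0(v)$ with respect to $\tilde\PP_s$ on $\LF_{\tau_n}$.

Since $r>-2$, the function $G$ increases from $0$ to $1$ as $v$ goes from $y$ to $\infty$. Thus $\int_y^\infty\tilde N_t(v)\,dv=1$ for all $t<\tau$. Consequently, the mixture in the statement agrees with $\tilde\PP_s$ on every $\LF_{\tau_n}$.
\end{proof}

For a curve $\gamma$ from $(0,x)$ to $(y,\infty)$ which avoids $(-\infty,0]$, let $g_\gamma:D_\gamma\to\HH$ be the conformal map with $g_\gamma(w)-w\to0$ as $w\to\infty$. Define the measure
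\begin{equation}\label{eqn::mu}
\mu_{x,y}(d\gamma):=g_\gamma'(0)^{-\frac18}\int_0^x\!\!\int_y^\infty z^{\frac r2}\tilde F(z)\,\tilde\QQ_{s,v}(d\gamma)\,\frac{dv\,ds}{(v-s)^2},\qquad z=z(s,x,y,v).
\end{equation}

\begin{lemma}\label{lem::murev}
We have $\LR_*\mu_{x,y}=\mu_{\hat x,\hat y}$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop::generic} with $\kappa=2$, the map $\LR$ sends $\tilde\QQ_{s,v}$ to the law of $\hSLE_2(r-2)$ in $(\HH;1/v,\hat x,\hat y,1/s)$. The cross-ratio $z$ and the measure $(v-s)^{-2}dv\,ds$ are preserved by $(s,x,y,v)\mapsto(1/v,\hat x,\hat y,1/s)$. Finally, up to an additive constant,
\[g_{\LR\gamma}=g_\gamma'(0)\cdot\psi\circ(g_\gamma-g_\gamma(0))\circ\psi.\]
Hence $g_{\LR\gamma}'(0)=g_\gamma'(0)$.
\end{proof}

\begin{lemma}\label{lem::archlaw}
The law of the arch of $\hSLE_8(\nu)$ in $(\HH;0,x,y,\infty)$ is a constant multiple of $\mu_{x,y}$.
\end{lemma}
\begin{proof}
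Let $\hat\gamma$ be the arch of $\hSLE_8(\nu)$ in $(\HH;0,\hat x,\hat y,\infty)$. We show that the law of $\LR\hat\gamma$ is proportional to $\mu_{x,y}$. By Lemma~\ref{lem::murev}, the law of $\hat\gamma$ is then proportional to $\mu_{\hat x,\hat y}$, and this suffices because $x<y$ are arbitrary.

Substituting $u=1/s$ in~\eqref{eqn::density}, we see that the starting point $s\in(0,x)$ of $\LR\hat\gamma$ has density proportional to
\begin{equation}\label{eqn::sdens}
s^{-\frac12}(x-s)^{\frac r2}(y-s)^{-1-\frac r2}.
\end{equation}
By Lemma~\ref{lem::arch}(i), given $s$, the curve $\LR\hat\gamma$ is an $\SLE_2(-1;r,-2-r)$ with force points $(0;x,y)$, stopped at $\tau$. Call this law $\tilde\PP_s'$. It differs from $\tilde\PP_s$ only by the weight at $0$, and the local martingale in (P4) is
\[H_t:=g_t'(0)^{-\frac18}(W_t-V_t^0)^{-\frac12}(V_t^x-V_t^0)^{-\frac r4}(V_t^y-V_t^0)^{\frac{r+2}4}.\]
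Let $T_n:=n\wedge\inf\{t:W_t-V_t^0\le1/n\}$. By (P4), $\tilde\PP_s'$ has density $H_\tau/H_0$ with respect to $\tilde\PP_s$ on the event $\{\tau<T_n\}$. Under both laws, the curve is compact and avoids $(-\infty,0]$, by Lemmas~\ref{lem::arch}(i) and~\ref{lem::two}. So these events increase to an event of full probability under both laws, and $d\tilde\PP_s'/d\tilde\PP_s=H_\tau/H_0$.

At time $\tau$ we have $W_\tau=V_\tau^x=V_\tau^y$, so $H_\tau=g_\tau'(0)^{-1/8}$. Also, $H_0$ is a constant multiple of $s^{-1/2}$. Integrating against~\eqref{eqn::sdens}, we find that the law of $\LR\hat\gamma$ is proportional to
\[g_\gamma'(0)^{-\frac18}\int_0^x(x-s)^{\frac r2}(y-s)^{-1-\frac r2}\,\tilde\PP_s(d\gamma)\,ds.\]
By Lemma~\ref{lem::two} and~\eqref{eqn::identity}, this equals $\frac{r+2}2\mu_{x,y}(d\gamma)$.
\end{proof}

\begin{proposition}\label{prop::eight}
Theorem~\ref{thm::rev} holds for $\kappa=8$ and $\nu>-2$.
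\end{proposition}
\begin{proof}
Continuity is part of Theorem~\ref{thm::decom}. Let $\eta\sim\QQ_{x,y}$ have arch $\gamma$. By Lemmas~\ref{lem::murev} and~\ref{lem::archlaw}, $\LR\gamma$ has the law of the arch under $\QQ_{\hat x,\hat y}$. Given $\gamma$, the curve $\eta$ is an $\SLE_8$ in $D_\gamma$, by Theorem~\ref{thm::decom}. Since $\SLE_8$ is reversible~\cite{LSW}, given $\gamma$ the curve $\LR\eta$ is an $\SLE_8$ in $\psi(D_\gamma)=D_{\LR\gamma}$ from $0$ to $\infty$. Theorem~\ref{thm::decom}, applied with $\hat x,\hat y$, now shows that $\LR\eta\sim\QQ_{\hat x,\hat y}$.
\end{proof}

\subsection{The critical case $\nu=\frac\kappa2-6$}
For $\kappa=8$ the critical process is $\SLE_8$, so we fix $\kappa\in(4,8)$. For $z\in(0,1)$, let $\QQ^z$ be the law of the critical process in $(\HH;0,z,1,\infty)$, and put $\LR_z\eta:=z\cdot\LR\eta$. By scaling, we need to show that
\[\LS:=\{z\in(0,1):(\LR_z)_*\QQ^z=\QQ^z\}\]
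is the whole interval. We prove that $\LS$ is closed and dense.

\begin{lemma}\label{lem::closed}
The map $z\mapsto\QQ^z$ is weakly continuous. Consequently, $\LS$ is closed in $(0,1)$.
\end{lemma}
\begin{proof}
Let $\eta\sim\QQ^z$, and let $T$ be the first time that $Z_t=z'$. Near $t=0$, the process $Z$ has bounded drift and nonvanishing diffusion coefficient. It therefore takes values on both sides of $z$ at arbitrarily small times, and $T\to0$ almost surely as $z'\to z$.

On $\{T<\tau\}$, the Markov property shows that $\eta$ is the concatenation of $\eta[0,T]$ and $f(\eta')$, where $\eta'\sim\QQ^{z'}$ and $f(w):=g_T^{-1}(W_T+L_Tw)$. On the complementary event, sample $\eta'\sim\QQ^{z'}$ independently. As $T\to0$, the diameter of $K_T$ tends to $0$, and $(W_T,L_T)\to(0,1)$. Moreover, $|g_T^{-1}(w)-w|$ is bounded by a universal constant times the diameter of $K_T$. So $f$ tends to the identity uniformly in the spherical metric, and the distance between $\eta$ and $\eta'$ tends to $0$ in probability.

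The last assertion follows because $\LR_z\eta$ is jointly continuous in $(z,\eta)$.
\end{proof}

\begin{lemma}\label{lem::dense}
The set $\LS$ is dense in $(0,1)$.
\end{lemma}
\begin{proof}
Let $\eta$ be an $\SLE_\kappa$, viewed as an $\hSLE_\kappa(-2)$ with marked points $x<y$. Theorem~\ref{thm::decom} applies, since $-2>\frac\kappa2-6$. Let $\gamma$ be the arch. Let $f_\gamma:D_\gamma\to\HH$ be the conformal map sending $(0,u,\infty)$ to $(0,1,\infty)$, and put $m(\gamma):=f_\gamma(\sigma)$. Given $\gamma$, the curve $f_\gamma(\eta)$ has law $\QQ^{m(\gamma)}$.

By~\cite[Theorem 1.1]{IG3}, $\LR\eta$ is also an $\SLE_\kappa$. Its arch for the points $\hat x,\hat y$ is $\LR\gamma$, and $f_{\LR\gamma}=m(\gamma)\cdot\psi\circ f_\gamma\circ\psi$. Therefore
\[m(\LR\gamma)=m(\gamma),\qquad f_{\LR\gamma}(\LR\eta)=\LR_{m(\gamma)}\big(f_\gamma(\eta)\big).\]
By Theorem~\ref{thm::decom} for $\LR\eta$, the last curve also has conditional law $\QQ^{m(\gamma)}$ given $\gamma$. Hence $m(\gamma)\in\LS$ almost surely.

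Let $I\subset(0,1)$ be an open interval. It remains to choose $x,y$ such that $m(\gamma)\in I$ with positive probability. Let $C_R$ be the upper semicircle with center $1$ and radius $R\in(0,1)$. The map $w\mapsto w+R^2/(w-1)$ shows that
\[m(C_R)=\Big(\frac{1-R}{1+R}\Big)^2.\]
Choose $R_1<R_2$ with $m(C_{R_1}),m(C_{R_2})\in I$, and choose $x,y$ with $1-R_1<\hat x<\hat y<1+R_1$.

By~\eqref{eqn::density}, with positive probability $\LR\gamma$ starts in $(1-R_2,1-R_1)$. Given its starting point, its law is described by Lemma~\ref{lem::arch}(i), and the arc $(\hat y,\infty)$ has cumulative weight $k-4\in(\frac k2-4,\frac k2-2)$. By (P5), with positive probability $\LR\gamma$ stays between $C_{R_1}$ and $C_{R_2}$, and thus separates them. Now $m$ is an increasing function of the extremal distance between the curve and $(-\infty,0]$. On this event we therefore have $m(C_{R_2})\le m(\LR\gamma)\le m(C_{R_1})$, so $m(\gamma)\in I$.
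\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::rev}]
For $\nu>\frac\kappa2-6$, apply Proposition~\ref{prop::generic} if $\kappa<8$ and Proposition~\ref{prop::eight} if $\kappa=8$. For $\nu=\frac\kappa2-6$, the condition $\nu>-4$ forces $\kappa>4$, and continuity was shown in Section~\ref{sec::hyper}. If $\kappa=8$, the process is $\SLE_8$, which is reversible. If $\kappa\in(4,8)$, Lemmas~\ref{lem::closed} and~\ref{lem::dense} give $\LS=(0,1)$.
\end{proof}

\end{document}
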